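# Bandwidth selection for all densities in $L_p$: the factor $3^{|1-2/p|}$ and the impossibility of the factor 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $1\le p<\infty$ we construct a data-driven bandwidth for the multivariate kernel density estimator whose $L_p$-risk is at most $3^{|1-2/p|}+o(1)$ times that of the best bandwidth in $(0,\infty)^d$. The bound is uniform over all densities in $L_p$ and has no additive term. Conversely, for $p\neq2$ no selector attains the factor 1 for all densities. For $p=1$ and $d\ge3$, the factor 3 is optimal among bounds valid for all moments of the loss.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. with density $f\in L_p(\mathbb R^d)$, where $1\le p<\infty$. Write $\|\cdot\|=\|\cdot\|_p$ and $1/p'=1-1/p$. For $h\in(0,\infty)^d$ put
$$V_h=\prod_i h_i,\qquad K_h=V_h^{-1}K(\cdot/h),\qquad \hat f_h=\frac1n\sum_{a=1}^nK_h(\cdot-X_a).$$
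Let $\mathcal Fg(\omega)=\int g(x)e^{-2\pi i\omega\cdot x}dx$. Our standing assumption is:

**(K)** $K$ is Lipschitz, supported in $[-\frac12,\frac12]^d$, and $\int K=1$. If $p>4$, the origin is an isolated zero of $1-\mathcal FK$.

The first sentence is the assumption of Goldenshluger and Lepski [10]. The second is automatic if $d=1$, if $K\ge0$, or if $K$ is radial. It also holds for every product $K=k\otimes\dots\otimes k$, including the higher-order kernels of [10]. Indeed, the even analytic function $|\mathcal Fk|^2-1$ has a constant strict sign on a punctured neighbourhood of 0.

A *selector* is a statistic $\hat h$ with values in $(0,\infty)^d\cup\{\infty\}$, where $K_\infty=\hat f_\infty=0$ and $V_\infty=\infty$. The value $\infty$ covers densities for which no bandwidth appreciably beats the zero estimator. Define
$$O_n(f)=\inf_{h\in(0,\infty)^d}\mathbb E\|\hat f_h-f\|,\qquad r_{n,q}(\hat h,f)=\frac{(\mathbb E\|\hat f_{\hat h}-f\|^q)^{1/q}}{O_n(f)}.$$

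### Previous results

* **General $p$.** The oracle inequalities of [10] have leading factor $1+3\|K\|_1\ge4$, an additional term $C(nV_h)^{-\min(1/2,1/p')}$, and a remainder. They restrict $h$ to a box and require $f$ to be bounded when $p\ge2$. A comparison with the oracle risk itself is obtained there for $p\ge2$, with an unspecified factor that depends on the class of densities when $p>2$. For $p<2$ it is indicated only under tail conditions.
* **Related general bounds.** The later pointwise rules [11, 13] are compared with majorants containing logarithmic factors, rather than with $O_n(f)$. Goldenshluger [9] obtains the factor 3 for selection among fixed functions in white noise, with a candidate-dependent remainder for $p>2$.
* **$p=1$.** Devroye and Lugosi [6–8] obtain the factor 3 for all densities, either asymptotically for fixed $f$ or with an additive remainder. This leaves open whether the factor 1 is attainable. The factor 3 is optimal for selection among *arbitrary* candidates [2], but that result does not concern kernel estimators.
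* **$p=2$.** The factor $1+o(1)$ is known for bounded densities [16, 14, 12]. Birgé [1] treats model selection for unbounded densities, without sharp constants.

### New results

Put $\kappa_p=3^{|1-2/p|}$.

**Theorem 1.** *There is a selector $\hat h$, depending only on the data, $K$ and $p$, such that for every $q\ge1$ and $n\ge n_0(K,p,q)$,*
$$\sup_f\ r_{n,q}(\hat h,f)\le \kappa_p+C(K,p)\,\frac{\log\log n}{\log n}.$$
*The supremum is over all probability densities in $L_p(\mathbb R^d)$.*

**Theorem 2.** *Let $(\hat h_n)$ be any sequence of selectors, possibly randomized. Each of the following holds for some fixed bounded density $f$ on $[0,1]^d$.*

*(a) If $p\ne2$, then $\limsup_n r_{n,1}(\hat h_n,f)\ge1+c$, where $c=c(K,p)>0$.*

*(b) If $p=1$ and $d\ge2$, then $\limsup_n r_{n,1}(\hat h_n,f)\ge3-2/d$.*

*(c) If $p=1$, $d\ge3$ and $q\ge1$, then $\limsup_n r_{n,q}(\hat h_n,f)\ge3(1-1/d)^{1/q}$.*

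By Lemma 2 below, using the $q$-th moment in $O_n$, as in [10], changes neither theorem.

Under (K) and for large $n$, Theorem 1 strengthens Theorems 1–3 of [10]. It removes both additive terms, the conditions on $f$ and the restriction on $h$. Its factor is independent of the kernel and is below 3 for every $p>1$. For $p=2$ it gives asymptotic optimality uniformly over all square-integrable densities. For $p=1$ the constant is that of Devroye and Lugosi, and the new parts are the uniform ratio bound and the lower bounds.

Together, the theorems show that **a bandwidth that is asymptotically optimal for all densities exists if and only if $p=2$.** I do not determine the best constant for $p\notin\{1,2\}$, or for $p=1$ and $d\le2$. The selector is not designed to be computationally efficient.

The proofs borrow several ideas. Testing on sets built from the candidates, with sample splitting, comes from [18, 6]. The convolution identity in Section 4 is the device of [10]. The pigeonhole step in Section 3 is an energy-increment argument, as in the regularity lemma. Hiding oscillations below the sampling scale is as in [4, 2].

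**Conventions.** Constants $c,C>0$ depend only on $K$ and $p$ unless indicated, and $n$ is large. "W.o.p." means with probability at least $1-\exp(-n^c)$, uniformly in $f$ and $h$. We write $P(A)=\int_Af$, and $|A|$ for Lebesgue measure.

## 2. The loss of a fixed bandwidth

Put $f_h=K_h*f$ and $\xi_h=\hat f_h-f_h$, and define
$$R(h)=R_n(h)=(\mathbb E\|\hat f_h-f\|^p)^{1/p},\qquad T(h)=\sup_{V_h\le|A|<\infty}|A|^{-1/p'}\sqrt{\frac{P(A)+1/n}{n}}.$$
The quantity $T(h)$ bounds the typical $L_p$ fluctuation of one histogram cell of volume at least $V_h$. It is always negligible compared with the risk.

**Lemma 1.** *There is $\gamma\in(0,\frac12)$ such that $T(h)\le Cn^{-\gamma}R(h)$ for all $f$ and all $h\in(0,\infty)^d$.*

*Proof.* Both sides scale in the same way, so take $h=(1,\dots,1)$. Put
$$\mu=\sup_xP(x+[-\tfrac12,\tfrac12]^d),\qquad \bar\mu=\mu+\tfrac1n,\qquad g=K^2*f,\qquad r=\max(1,p/2).$$
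Then $|K*f|\le C\mu$, $g\le C\mu$ and $\|g\|_r\le C$. By Jensen's inequality,
$$B:=\|K*f-f\|\le R,\qquad N:=(\mathbb E\|\xi\|^p)^{1/p}\le2R.$$

*Step 1: a Nash-type inequality.* We show that, for some $\beta>0$,
$$\mu\le C\delta\|g\|_r+C\delta^{-\beta}B\qquad(0<\delta\le1).\tag{1}$$

Take a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-1,1]^d$ and $\mathcal F\phi$ supported in a small closed ball $U$ around 0. Then $\mu\le C\|\phi*g\|_\infty$. The function $F=|1-\mathcal FK|^2$ is real analytic and not identically zero. Let $\chi$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. For $0<\epsilon\le1$ define $G$ and $H$ by
$$\mathcal FG=\chi_\epsilon\mathcal F\phi,\qquad \mathcal FH=\frac{(1-\chi_\epsilon)\mathcal F\phi}{1-\mathcal FK},$$
with $\chi_\epsilon$ chosen as follows.

* If $p\le4$, let $\chi_\epsilon=\chi(F/\epsilon)$. Near each point some derivative of $F$ is bounded away from zero, so the sublevel-set estimate [3] gives $|U\cap\{F\le2\epsilon\}|\le C\epsilon^c$. As $r\le2$, the Hausdorff–Young inequality gives $\|G\|_{r'}\le C\epsilon^c$.
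* If $p>4$, take $U$ containing no zero of $F$ other than 0, and let $\chi_\epsilon(\omega)=\chi(|\omega|/\epsilon)$. Young's inequality gives $\|G\|_{r'}\le C\epsilon^{d/r}$. Łojasiewicz's inequality gives $F(\omega)\ge c|\omega|^C$ on $U$.

In both cases $\mathcal FH$ is supported in $U$, and its derivatives of order at most $d+1$ are bounded by $C\epsilon^{-C}$. Hence $\|H\|_{p'}\le C\epsilon^{-C}$. Now apply Hölder's inequality to
$$\phi*g=G*g+H*K^2*(f-K*f),$$
and take $\epsilon$ to be a suitable power of $\delta$. This proves (1).

*Step 2: the noise.* If $\mu\le\frac12$, then
$$N\ge c\big(n^{-1/2}\|g\|_r^{1/2}+n^{-1/p'}\big)\quad(p\ge2),\qquad N\ge cn^{-1/2}\bar\mu^{1/2-1/p}\quad(p<2).\tag{2}$$

To see this, fix $x$ and put $Y=K(x-X_1)$ and $Z=n\xi(x)$. Since $\mathbb P(Y\ne0)\le\frac12$, we have $v:=\mathbb EZ^2\ge ng(x)/2$.

For $p\ge2$ we have $\mathbb E|Z|^p\ge v^{p/2}$. The Marcinkiewicz–Zygmund inequality also gives
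$$\mathbb E|Z|^p\ge cn\mathbb E|Y-\mathbb EY|^p\ge c'n\mathbb E|Y|^p,$$
because $|\mathbb EY|\le2^{-1/p'}(\mathbb E|Y|^p)^{1/p}$.

For $p<2$ we have $\mathbb EZ^4\le3v^2+Cv\le Cvn\bar\mu$. Hölder's inequality then gives
$$\mathbb E|Z|^p\ge v^{2-p/2}(\mathbb EZ^4)^{p/2-1}\ge cv(n\bar\mu)^{p/2-1}.$$
Integrating in $x$ proves (2).

*Step 3: conclusion.* Put $t=n^{-1/2}\bar\mu^{\min(1/2,1/p')}$, so that $t\ge1/n$. For $|A|\ge1$,
$$P(A)\le\min(1,C\mu|A|)+B|A|^{1/p'}\le(Cnt^2+R)|A|^{2/p'}.$$
Thus $T^2\le Ct^2+Rt$, and it suffices to prove $R\ge cn^ct$.

Let $p<2$, and use (1) with $\delta^{\beta+1}=n^{-1/4}$. Either $B\ge n^{-1/4}\ge cn^{1/4}t$, or $\bar\mu\le C\delta$. In the second case (2) gives $N\ge ct\bar\mu^{-1/2}\ge c\delta^{-1/2}t$.

Let $p\ge2$. If $n\mu\le n^{1/p}$, then $N\ge cn^{-1/p'}\ge cn^{1/(2p)}t$. Otherwise $t\le C\mu n^{-1/(2p)}$, and we use (1) with $\delta^\beta=n^{-1/(4p)}$. Either $B\ge c\delta^\beta\mu\ge cn^{1/(4p)}t$, or $\|g\|_r\ge c\mu/\delta$. In the second case $\mu\le C\delta\le\frac12$, and (2) gives $N\ge c\delta^{-1/2}t$. ∎

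Since $T(h)\ge V_h^{-1/p'}/n$ and $\|\hat f_h\|\le\|K\|V_h^{-1/p'}$, it follows that
$$V_h^{-1/p'}\le Cn^{1-\gamma}R(h),\qquad \|f\|\le CnR(h).\tag{3}$$

**Lemma 2.** *For every $h\in(0,\infty)^d$, w.o.p.,*
$$\big|\|\hat f_h-f\|-R(h)\big|\le n^{-c}R(h),\qquad \|\xi_h\|_\infty\le V_h^{-1/p}R(h).\tag{4}$$
*This also holds conditionally on the values of any two observations. Moreover, $(\mathbb E\|\hat f_h-f\|^q)^{1/q}=(1+O_q(n^{-c}))R(h)$ for every $q\ge1$.*

*Proof.* Again take $h=(1,\dots,1)$. We use Talagrand's inequality [17, Theorem 1.4] in the following form. For a countable class of functions $g$ bounded by $b$, let $Z=\sup_g\sum_ag(X_a)$ and $v=\mathbb E\sup_g\sum_ag(X_a)^2$. Then
$$\mathbb P\big(|Z-\mathbb EZ|>C(\sqrt{vx}+bx)\big)\le Ce^{-x}.$$

By duality, $Z=\|\hat f_h-f\|$ has this form with
$$ng_\ell=\psi_\ell-\mathbb E\psi_\ell(X_1)+\int\ell\,(f_h-f),\qquad\psi_\ell(y)=\int\ell(x)K(x-y)\,dx,$$
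where $\ell$ ranges over a countable norming subset of the unit ball of $L_{p'}$. Both $\|\psi_\ell\|_\infty$ and $\|\psi_\ell\|_{p'}$ are at most a constant $C_0$. Hence $b\le CT+R/n$.

For $p>1$ and $0<t\le C_0$, the set $\{|\psi_\ell|>t\}$ lies in a set of measure $(C_0/t)^{p'}\ge1$. Its $P$-measure is therefore at most $nT^2(C_0/t)^2$. Integrating over $t\ge C_0/\sqrt n$ gives
$$\mathbb E\psi_\ell(X_1)^2\le CnT^2\log n.$$
For $p=1$ this bound is immediate, since $nT^2\ge1$.

Symmetrization and contraction, applied to the centred parts of the $g_\ell$, now give
$$v\le C\big(R^2/n+T^2\log n+T\,\mathbb E\|\xi\|\big)\le Cn^{-\gamma}R^2.$$
Thus $\mathbb P(|Z-\mathbb EZ|>Cn^{-\gamma/2}Rx)\le Ce^{-x}$ for $x\ge1$. This proves the moment statement and the first part of (4).

For the second part, let $x=\lceil n^{\gamma/2}\rceil$. Since $T^2\ge\bar\mu/n$, Bernstein's inequality gives $\mathbb P(|\xi(y)|>CxT)\le2e^{-x}$ for each $y$. Tile $\mathbb R^d$ by unit cubes $Q$, with concentric doubles $Q^+$.

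At most $2^dn^2$ cubes have $P(Q^+)\ge n^{-2}$. Since $\xi$ is $C$-Lipschitz, a union bound over a $1/n$-net controls $\xi$ on these cubes. The probability that some other $Q^+$ contains $x$ observations is at most $\sum(nP(Q^+))^x\le2^dn^{2-x}$. If none does, then $|\xi|\le Cx/n$ on the remaining cubes. Hence $\|\xi\|_\infty\le CxT\le Cn^{-\gamma/2}R$ w.o.p.

Finally, overwriting two observations changes $\hat f_h$ by at most $C/n\le Cn^{-\gamma}R$ in both norms. This gives the conditional statement. ∎

**Lemma 3.** *(i) If $|\log(\eta_i/h_i)|\le n^{-2}$ for all $i$, then $\|\hat f_\eta-\hat f_h\|\le CR(h)/n$.*

*(ii) For $1\le k\le n/2$, we have $|R_{n-k}(h)-R_n(h)|\le C(k/n)^{1/(2p)}R_n(h)$.*

*Proof.* Part (i) follows from $\|K_\eta-K_h\|\le Cn^{-2}V_h^{-1/p'}$ and (3).

For (ii), let $Y_a=K_h(\cdot-X_a)-f_h$ and $s_k^p=\mathbb E\|\sum_{a\le k}Y_a\|^p$. Apply the Marcinkiewicz–Zygmund inequality pointwise to $\lfloor n/k\rfloor$ blocks of size $k$. This gives $s_n^p\ge c\lfloor n/k\rfloor^{\min(1,p/2)}s_k^p$. The estimators based on $n$ and $n-k$ observations differ by
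$$\frac1{n-k}\Big(\sum_{a>n-k}Y_a-\frac kn\sum_{a\le n}Y_a\Big).$$
Since $s_n\le2nR_n(h)$, the claim follows. ∎

## 3. A deterministic selection principle

Given finitely many disjoint sets of finite measure, called *cells*, let $\Pi$ be the operator that averages over each cell and vanishes off their union. It is a contraction on every $L_s$ and an orthogonal projection on $L_2$.

**Lemma 4.** *If $e\in L_p$ and $y=\Pi y$, then*
$$\|y+(I-\Pi)e\|\le\kappa_p\|e\|+(\|y\|-\|\Pi e\|)_+.$$

*Proof.* By shrinking $y$, we may assume $\|y\|\le\|\Pi e\|$. The cases $p=1$ and $\Pi e=0$ are immediate.

Otherwise write $y=\rho\|\Pi e\|b$ with $0\le\rho\le1$, $b=\Pi b$ and $\|b\|=1$. Choose $\ell=\Pi\ell$ with $\|\ell\|_{p'}=1$ and $\int\ell\,\Pi e=\|\Pi e\|$. For $0\le\Re z\le1$ define
$$b_z=\operatorname{sgn}(b)|b|^{pz},\qquad \ell_z=\operatorname{sgn}(\ell)|\ell|^{p'(1-z)},\qquad A_zx=\rho\,b_z\int\ell_z\Pi x+(I-\Pi)x.$$
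Since $b$ and $\ell$ are simple functions, this is a bounded analytic family of operators.

Its norm is at most 3 on $L_\infty$ when $\Re z=0$, and at most 3 on $L_1$ when $\Re z=1$. When $\Re z=\frac12$, we have $\|b_z\|_2=\|\ell_z\|_2=1$, and the two terms of $A_zx$ are orthogonal. Therefore
$$\|A_zx\|_2^2\le\|\Pi x\|_2^2+\|(I-\Pi)x\|_2^2=\|x\|_2^2.$$
Stein's interpolation theorem [15], applied on the half of the strip containing $1/p$, gives $\|A_{1/p}\|_{L_p\to L_p}\le3^{|1-2/p|}$. Finally, $A_{1/p}e=y+(I-\Pi)e$. ∎

**The rule.** Suppose we are given:

* finitely many candidates $u_i\in L_p$;
* a simple function $\bar w_{ij}\in L_p$ for each pair $i\ne j$;
* a probability measure $Q$, a number $\lambda>0$ and an integer $J\ge1$.

For a set $S$ of pairs, the *cells of $S$* are the joint level sets of $(\bar w_{ij})_{(i,j)\in S}$, excluding the set where all these functions vanish. Let $\mathcal C_S$ consist of all $g\in L_p$ whose cell integrals are nonnegative and satisfy
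$$\sum_{A\text{ cell of }S}\Big(\sqrt{\textstyle\int_Ag}-\sqrt{Q(A)}\Big)^2\le\lambda^2.$$
Put
$$\rho_i(S)=\inf_{g\in\mathcal C_S}\|g-u_i\|,\qquad M_k=\min_i\max_{\#S\le k}\rho_i(S).$$
Choose $k\in\{0,\dots,J-1\}$ minimizing $M_{k+1}-M_k$, and **select an index attaining the minimum in $M_{k+1}$.** Break ties in a fixed order.

**Proposition 5.** *Suppose $f\in\mathcal C_S$ whenever $\#S\le J$. Let $i$ be the selected index, let $j\ne i$, and put $w=u_i-u_j$. There is a set $S$ with $\#S\le J$ and the following property. Divide its cells arbitrarily into "large" cells, which must have positive measure, and "small" cells, with union $E$. Then*
$$\|u_i-f\|\le(\kappa_p+1/J)\|u_j-f\|+2\tau+2\|w1_E\|+2\|w-\bar w_{ij}\|,\tag{5}$$
*where $\tau=4\sum_{A\ \mathrm{large}}|A|^{-1/p'}\big(\lambda\sqrt{P(A)}+\lambda^2\big)$.*

*Proof.* Put $e=f-u_j$. If $S\subset S'$, each cell of $S$ is a union of cells of $S'$. The triangle inequality in $\ell_2$ then gives $\mathcal C_{S'}\subset\mathcal C_S$. Hence each $\rho_l$ is increasing in $S$, and
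$$0=M_0\le\dots\le M_J\le\|e\|.$$
The chosen $k$ therefore satisfies $M_{k+1}-M_k\le\|e\|/J$.

Let $S_0$ maximize $\rho_j$ among sets of at most $k$ pairs, and put $S=S_0\cup\{(i,j)\}$. Then
$$\rho_i(S)\le M_{k+1}\le\rho_j(S_0)+\|e\|/J\le\rho_j(S)+\|e\|/J.\tag{6}$$

Let $\Pi$ correspond to the cells of $S$, and let $G$ be the union of the large cells. For $g\in\mathcal C_S$ and each cell $A$ we have $|\int_A(g-f)|\le4\lambda\sqrt{P(A)}+4\lambda^2$. Hence $\|1_G\Pi(g-f)\|\le\tau$. Define
$$\alpha_l=\|1_G\Pi(f-u_l)\|,\qquad D_l=\inf_{g\in\mathcal C_S}\|1_E(g-u_l)\|,\qquad[\alpha,D]=(\alpha^p+D^p)^{1/p}.$$
We claim that
$$\big|\rho_l(S)-[\alpha_l,D_l]\big|\le\tau.\tag{7}$$

The lower bound on $\rho_l(S)$ follows from
$$\|g-u_l\|^p\ge\|1_G\Pi(g-u_l)\|^p+\|1_E(g-u_l)\|^p.$$
For the upper bound, take $g\in\mathcal C_S$ and leave it unchanged on $E$. Replace it by $u_l$ off the cells, and by $u_l+(Q(A)-\int_Au_l)/|A|$ on each large cell $A$. The new function lies in $\mathcal C_S$ and gives equality in the last display. This proves (7).

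Let $\sigma=\|w1_E\|$, so that $|D_i-D_j|\le\sigma$. By (6) and (7),
$$[\alpha_i,D_j]-[\alpha_j,D_j]\le\Delta:=\|e\|/J+2\tau+\sigma.$$
The positive part of $[\alpha_i,D]-[\alpha_j,D]$ is nonincreasing in $D$. Also $D_j\le\|1_E\Pi e\|$, because $u_j+\Pi e$ has the same cell integrals as $f$. Consequently $y=\Pi e-1_G\Pi w$ satisfies
$$\|y\|=[\alpha_i,\|1_E\Pi e\|]\le[\alpha_j,\|1_E\Pi e\|]+\Delta=\|\Pi e\|+\Delta.$$
Since $\Pi\bar w_{ij}=\bar w_{ij}$,
$$f-u_i=\big(y+(I-\Pi)e\big)-1_E\Pi w-(I-\Pi)(w-\bar w_{ij}).$$
Lemma 4 now gives (5). ∎

## 4. Proof of Theorem 1

### The selector

Put
$$\theta=\gamma/8,\quad m=\lfloor n^{1-\theta}\rfloor,\quad\epsilon=\frac1{\log n},\quad\lambda^2=n^{3\theta-1},\quad J=\Big\lfloor\frac{\theta\log n}{3\log\log n}\Big\rfloor.$$
Split the sample into three blocks, of sizes $n-2m$, $m$ and $m$. Let $u_h$ be the kernel estimator from the first block, and let $Q$ be the empirical measure of the third.

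The second block determines the candidates. Define
$$\Gamma=\{e^{k/n^2}:k\in\mathbb Z\}^d,\qquad W_h=\{y:n^{-2}h_i\le|y_i|\le h_i\text{ for all }i\},\qquad U_h=\bigcup_{a\le n-2m}(X_a+W_h).$$
Let $\mathcal H$ consist of $\infty$ and all $h\in\Gamma$ for which $U_h$ contains at least $\log n$ points of the second block. Every finite candidate belongs to one of the sets
$$\Gamma_{ab}=\{h\in\Gamma:X_b-X_a\in W_h\},$$
with $a$ in the first block and $b$ in the second. Each $\Gamma_{ab}$ has at most $n^{3d}$ elements, so $\#\mathcal H\le n^{3d+2}$.

For $h\ne\eta$ in $\mathcal H$, put $w=u_h-u_\eta$. Where $|w|$ lies in
$$[n^{-3}/V_h,\,n/V_h]\cup[n^{-3}/V_\eta,\,n/V_\eta],$$
define $\bar w_{h\eta}$ by rounding $|w|$ down to an integer power of $e^\epsilon$ and keeping the sign. Elsewhere put $\bar w_{h\eta}=0$. The interval belonging to the bandwidth $\infty$ is omitted. This function takes at most $\log^3n$ values, so every set of at most $J$ pairs has at most $n^\theta$ cells.

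Let $\hat h$ be the output of the rule of Section 3. It is measurable, since each $\rho_h(S)$ is a finite-dimensional minimization over cell integrals. On the null event that some $\mathcal C_S$ is empty, put $\hat h=\infty$. The final estimator $\hat f_{\hat h}$ uses all $n$ observations.

Write $R^*=\inf_{h\in(0,\infty)^d}R(h)$ and $R(\infty)=\|f\|$. By (3), $R^*>0$. By Lemma 2, $R^*\le(1+Cn^{-c})O_n(f)$.

### Step 1: good events

Condition on $(X_a,X_b)$, apply Lemma 2 to each $h\in\Gamma_{ab}$, and sum over $a,b$. Together with Lemma 3(ii), this shows that w.o.p., for all $h\in\mathcal H$,
$$\|u_h-f\|\ \text{and}\ \|\hat f_h-f\|\ \text{equal}\ (1+O(n^{-c}))R(h),\qquad\|u_h-f_h\|_\infty\le2V_h^{-1/p}R(h).\tag{8}$$

Next condition on the first two blocks. On a partition into $N$ sets, the method of types gives [5, Theorem 11.2.1]
$$\mathbb P\big(\mathrm{KL}(Q\|P)>\lambda^2\big)\le(m+1)^Ne^{-m\lambda^2}.$$
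The divergence dominates $\sum_A(\sqrt{Q(A)}-\sqrt{P(A)})^2$. Here $N\le n^\theta+1$ and $m\lambda^2\ge n^{2\theta}/2$, and there are at most $\exp(C\log^2n)$ sets $S$. Hence w.o.p. $f\in\mathcal C_S$ whenever $\#S\le J$.

### Step 2: $\mathcal H$ contains a good bandwidth

We show that w.o.p. some $\eta\in\mathcal H$ has $R(\eta)\le(1+C\epsilon)R^*$.

By Lemma 3(i), there is a deterministic $\eta\in\Gamma$ with $R(\eta)\le(1+C/n)R^*$. If $R(\eta)\ge(1-2\epsilon)\|f\|$, the candidate $\infty$ will do. Otherwise Lemmas 2 and 3(ii) show that w.o.p. $u=u_\eta$ satisfies
$$\|u-f\|\le(1-\epsilon)\|f\|,\qquad\|u\|_\infty\le CV_\eta^{-1/p}\|f\|.$$
We have $f\le|f-u|+\min(f,|u|)$. Also, the set $\{u\ne0\}\setminus U_\eta$ has measure at most $2dV_\eta/n$. Therefore
$$\epsilon^p\|f\|^p\le\int\min(f,|u|)^p\le CV_\eta^{-1/p'}\|f\|^{p-1}P(U_\eta)+C\|f\|^p/n.$$
Since $\|f\|\ge R(\eta)$, (3) yields $P(U_\eta)\ge c\epsilon^pn^{\gamma-1}$. Thus $mP(U_\eta)\ge n^{\gamma/2}$, and Chernoff's bound gives $\eta\in\mathcal H$ w.o.p.

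### Step 3: the error terms

Work on the events of Steps 1 and 2. Let $\eta$ be the good candidate, and suppose $h=\hat h\ne\eta$. Put
$$V=\min(V_h,V_\eta),\qquad\bar R=R(h)+R(\eta),\qquad w=u_h-u_\eta.$$
In Proposition 5, call a cell large if its measure is at least $n^{-2\theta}V$.

*Large cells.* Enlarge each one, if necessary, to measure $V$. Lemma 1, applied to the bandwidth of volume $V$, gives
$$\tau\le Cn^\theta\cdot n^{2\theta}\cdot n^{3\theta}\cdot n^{-\gamma}\bar R=Cn^{-2\theta}\bar R.$$

*Small cells.* Convolutions commute, so
$$f_h-f_\eta=K_h*(f-f_\eta)-K_\eta*(f-f_h).$$
Hölder's inequality and (8) give $\|w\|_\infty\le CV^{-1/p}\bar R$. Since $|E|\le n^{-\theta}V$, we obtain $\|w1_E\|\le Cn^{-\theta/p}\bar R$.

*Rounding.* Suppose $w(x)\ne0=\bar w_{h\eta}(x)$. Among those $k\in\{h,\eta\}$ with $u_k(x)\ne0$, take one of smallest volume. Then $|w(x)|\le2\|K\|_\infty/V_k\le n/V_k$, and so $|w(x)|<n^{-3}/V_k$. Since $|\{u_k\ne0\}|\le nV_k$, (3) and (8) give
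$$\|w-\bar w_{h\eta}\|\le\epsilon\|w\|+\sum_{k\in\{h,\eta\}\setminus\{\infty\}}n^{-2}V_k^{-1/p'}\le C\epsilon\bar R.$$

Now (5) and (8) give
$$R(h)\le(\kappa_p+1/J)R(\eta)+C\epsilon\big(R(h)+R(\eta)\big).$$
Absorb the term $C\epsilon R(h)$ and use (8) again. Whether or not $\hat h=\eta$, we obtain, w.o.p.,
$$\|\hat f_{\hat h}-f\|\le\Big(\kappa_p+C\frac{\log\log n}{\log n}\Big)O_n(f).\tag{9}$$

### Step 4: the exceptional event

By Cauchy–Schwarz and (3), it remains to show that $\mathbb E\|\hat f_{\hat h}\|^{2q}\le n^{C_q}\|f\|^{2q}$. This is immediate for $p=1$, so let $p>1$.

If $V_h^{-1/p'}>t\|f\|$, Hölder's inequality gives $P(U_h)\le2^dn/t$. Fix an integer $k>2q$ and let $\log n\ge k+1$. For $h\in\Gamma_{ab}$ to be a candidate, $U_h$ must contain $k$ points of the second block besides $X_b$. Conditioning on the first block and on $X_b$, and summing over $a,b$, we get
$$\mathbb P\Big(\max_{h\in\mathcal H}V_h^{-1/p'}>t\|f\|\Big)\le n^{3d+2}(2^dn^2/t)^k.$$
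Since $\|\hat f_h\|\le\|K\|V_h^{-1/p'}$, the required moment bound follows. Together with (9), this proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $\mathbb I=[0,1]^d$. For $0<\epsilon\le\frac14$, let $\mathcal D_\epsilon$ be the set of densities on $\mathbb I$ with $\|f-1_{\mathbb I}\|_\infty<\epsilon$. It is a Baire space in the $L_\infty$ metric.

For fixed large $n$, the map $f\mapsto r_{n,q}(\hat h_n,f)\in[0,\infty]$ is continuous on $\mathcal D_\epsilon$. Indeed, a perturbation of size $\delta$ changes each loss by at most $\delta$, and it changes the joint density by a factor between $(1-2\delta)^n$ and $(1+2\delta)^n$.

By Baire's theorem, to find $f$ with $\limsup_nr_{n,q}(\hat h_n,f)\ge\rho$ it suffices to prove the following for one $\epsilon$.

> **(∗)** For every $f_0\in\mathcal D_\epsilon$ and $\rho'<\rho$, there are arbitrarily large $n$ and densities $f$ on $\mathbb I$, arbitrarily close to $f_0$ in $L_\infty$, with $r_{n,q}(\hat h_n,f)>\rho'$.

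**Lemma 6 (hidden oscillations).** *Let $\tilde f$ be a bounded density on $\mathbb I$, at least $\frac12$ there, with associated expectation $\tilde{\mathbb E}$. Let $g$ be supported in $\mathbb I$ and constant on the cubes of a regular grid of $\mathbb I$. Let $z$ be 1-periodic with mean zero, and suppose $\delta:=\|g\|_\infty\|z\|_\infty\le\frac12$. Put*
$$\Lambda(u)^p=\int_{\mathbb R^d}\int_0^1|u(x)-\tilde f(x)-g(x)z(s)|^p\,ds\,dx.$$
*Then, for every selector,*
$$\sup_f r_{n,q}(\hat h,f)\ge\frac{(\tilde{\mathbb E}\Lambda(\hat f_{\hat h})^q)^{1/q}}{\inf_{h\in(0,\infty)^d}\tilde{\mathbb E}\Lambda(\hat f_h)},$$
*where $f$ ranges over densities on $\mathbb I$ with $\|f-\tilde f\|_\infty\le\delta$. Moreover, for each $h$, w.o.p. under $\tilde f$,*
$$\Lambda(\hat f_h)\ge(1-n^{-c})\big(\tilde{\mathbb E}\Lambda(\hat f_h)^p\big)^{1/p}.$$

*Proof.* Refine the grid to cubes $Q$ of side $1/M$. For independent uniform phases $\omega_Q\in[0,1]$, put
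$$f_\omega(x)=\tilde f(x)+g(x)z(Mx_1+\omega_Q),\qquad x\in Q.$$
Each cube has the same mass under $f_\omega$ and $\tilde f$. We let $M\to\infty$ with $n$ fixed.

For each $u\in L_p$ we have $\|u-f_\omega\|\to\Lambda(u)$, uniformly in $\omega$. Indeed, equality holds when $u-\tilde f$ is constant on the cubes, and the general case follows by approximation.

On the event that the observations occupy distinct cubes, the $\omega$-average of $\prod_af_\omega(x_a)$ equals $\prod_a\tilde f(x_a)$. Fatou's lemma therefore gives
$$\liminf_M\sup_\omega\mathbb E_{f_\omega}\|\hat f_{\hat h}-f_\omega\|^q\ge\tilde{\mathbb E}\Lambda(\hat f_{\hat h})^q.$$

For fixed $h$, couple samples from $f_\omega$ and $\tilde f$ so that corresponding points share a cube. The two kernel estimators then differ by $O_h(1/M)$ in $L_p$. So the loss under $f_\omega$ converges to $\Lambda(\hat f_h)$, boundedly and uniformly in $\omega$. This gives $\limsup_M\sup_\omega O_n(f_\omega)\le\inf_h\tilde{\mathbb E}\Lambda(\hat f_h)$, and the first claim follows. The second follows by passing to the limit in Lemma 2, which is uniform over densities. ∎

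### Proof of (a)

The idea is that hidden oscillations move the optimal bandwidth unless $p=2$.

**Two limiting risks.** For $t\in(0,\infty)^d$ put
$$\phi(y)=\sum_i\cos2\pi y_i,\qquad b_t=K_t*\phi-\phi,\qquad\sigma_t=\|K\|_2V_t^{-1/2}.$$
Let $Y$ be uniform on $\mathbb I$, and let $Z$ be an independent standard normal variable. For $A>0$ and $j=0,1$ define
$$\Phi_j(t)^p=\tfrac12\mathbb E|Ab_t(Y)+\sigma_tZ|^p+\tfrac12\mathbb E|\sigma_tZ+j|^p,\qquad\Phi_j^*=\inf_t\Phi_j(t).$$
The functions $\Phi_j$ are smooth.

Fix $t_0$ such that $|\mathcal FK(\omega)|\le\frac12$ for $|\omega|\ge t_0$. If some $t_i\ge t_0$, a Fourier coefficient of $b_t$ shows that $\mathbb E|b_t(Y)|\ge\frac14$. Otherwise $\sigma_t\ge c$. Hence $\Phi_j^*>0$.

Since $b_t\to0$ as $t\to0$, we have $\Phi_0^*=o(A)$ as $A\to\infty$. Put $H=2\|K\|_\infty$, and fix $A$ so large that
$$(1+H)^{-d}A/10\ge4\Phi_0^*.\tag{10}$$

Now $\Phi_1^p-\Phi_0^p=\frac12\Psi(\sigma_t)$, where $\Psi(\sigma)=\mathbb E|\sigma Z+1|^p-\mathbb E|\sigma Z|^p$. For $p>1$, Gaussian integration by parts gives
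$$\Psi'(\sigma)=p(p-1)\sigma\big(\mathbb E|\sigma Z+1|^{p-2}-\mathbb E|\sigma Z|^{p-2}\big).$$
This is nonzero for $p\ne2$, because $|\sigma Z+1|$ is strictly stochastically larger than $|\sigma Z|$. For $p=1$, we have $\Psi'(\sigma)=\sqrt{2/\pi}\,(e^{-1/(2\sigma^2)}-1)\ne0$.

Thus $\Phi_0$ and $\Phi_1$ have no common critical point, and hence no common minimizer. That is,
$$\Phi_0(t)/\Phi_0^*+\Phi_1(t)/\Phi_1^*>2\qquad\text{for all }t.\tag{11}$$

**The densities.** Fix $f_0\in\mathcal D_\epsilon$. Let $L\to\infty$ through even integers, and let the integer $\nu$ tend to infinity so slowly that $a=\nu^{-1/2}$ satisfies
$$\sup_{|y|\le1/L}\|f_0(\cdot+y)-f_0\|=o(a).\tag{12}$$
Put $n=\nu L^d$ and $D=\mathbb I\cap\{x_1<\frac12\}$, and define
$$\tilde f=f_0+aA\,\phi(L\,\cdot)1_D,\qquad g_j=ja1_{\mathbb I\setminus D}.$$
Let $z$ be the $\pm1$ square wave. Let $\Lambda_0,\Lambda_1$ be the losses of Lemma 6 for $g_0,g_1$, and put $\mathcal R_j(h)=(\tilde{\mathbb E}\Lambda_j(\hat f_h)^p)^{1/p}$. Note that $\Lambda_1(u)\ge\Lambda_0(u)=\|u-\tilde f\|$.

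Write $t=Lh$. We claim that, uniformly for $t$ in any compact subset of $(0,\infty)^d$,
$$\mathcal R_j(t/L)/a=\Phi_j(t)+O(\epsilon)+o(1),\tag{13}$$
where the constant in $O(\epsilon)$ does not depend on $f_0$.

By (12), the normalized bias $(K_h*\tilde f-\tilde f)/a$ differs from $Ab_t(L\,\cdot)1_D$ by $o(1)$ in $L_p$. Next take $x\in\mathbb I$ outside a layer of width $O(1/L)$ around $\partial\mathbb I$. Then $\xi_h(x)/a$ is a sum of independent centred terms of size $O(a)$, with total variance $\sigma_t^2(1+O(\epsilon)+o(1))$. By the central limit theorem and Rosenthal's moment bound, its law is within $O(\epsilon)+o(1)$ of that of $\sigma_tZ$ in the $p$-Wasserstein distance, uniformly in $x$ and $t$. On the layer its moments are bounded, and beyond the layer it vanishes. This proves (13).

**Bandwidths outside a compact set.** There are three cases.

1. Suppose $h\notin[n^{-2},H]^d$, including $h=\infty$. Then either $\int_{\mathbb I}|\hat f_h|\le\frac12$, or $\hat f_h$ is supported on a set of measure $O(1/n)$. Hence $\Lambda_0(\hat f_h)\ge\frac12$ for every sample.

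2. Suppose $h$ lies in this box and some $t_i>t_0$. By (12), $\mathcal F\tilde f(Le_i)=aA/4+o(a)$, where $e_i$ is the $i$-th unit vector. So the Fourier transform of the bias has modulus at least $aA/10$ at $Le_i$. The bias is supported on a set of measure at most $(1+H)^d$. By (10), $\mathcal R_0(h)\ge4a\Phi_0^*$.

3. Suppose $\max_it_i\le t_0$. The $L_1$ case of (2), with $\mu\le2V_h$, gives
$$\mathcal R_0(h)\ge c\,\tilde{\mathbb E}\|\xi_h\|_1\ge c'a(a^2+V_t)^{-1/2}.$$
Hence there is $v_0=v_0(K,p)>0$ such that $\mathcal R_0(h)\ge4a\Phi_0^*$ when $V_t<v_0$ and $L$ is large.

**Conclusion.** On the compact set $\{\max_it_i\le t_0,\ V_t\ge v_0\}$, the left side of (11) is at least $2+4c_0$, for some $c_0=c_0(K,p)\in(0,\frac14]$.

Apply the last assertion of Lemma 6 on a grid of polynomial size in $[n^{-2},H]^d$, and extend it to the whole box by Lemma 3(i). Combine this with (13) and the three cases. With probability tending to one, simultaneously for all $h$,
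$$\frac{\Lambda_0(\hat f_h)}{a\Phi_0^*}+\frac{\Lambda_1(\hat f_h)}{a\Phi_1^*}\ge2+4c_0-O(\epsilon)-o(1).$$
Hence for some $j$,
$$\tilde{\mathbb E}\Lambda_j(\hat f_{\hat h_n})\ge(1+2c_0-O(\epsilon)-o(1))\,a\Phi_j^*.$$
On the other hand, (13) at a fixed near-minimizer of $\Phi_j$ gives
$$\inf_h\tilde{\mathbb E}\Lambda_j(\hat f_h)\le(1+c_0/4+O(\epsilon)+o(1))\,a\Phi_j^*.$$
Choose $\epsilon=\epsilon(K,p)$ small. Since $a\to0$, Lemma 6 gives (∗) with $q=1$ and $\rho=1+c_0$. ∎

### Proof of (b) and (c)

Here $p=1$ and $d\ge2$. We build a density that oscillates in all $d$ directions, while a useful bandwidth can resolve only $d-1$ of them.

Fix $f_0\in\mathcal D_{1/4}$, a small $\alpha>0$, and $a>0$ with $a/\alpha$ small. Let $L\to\infty$ through multiples of $d$, and put $n=\lfloor L^{d-1/2}\rfloor$. Let $s$ be the 1-periodic square wave equal to 1 on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$. Define
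$$D_j=\mathbb I\cap\{(j-1)/d\le x_1<j/d\},\qquad\phi_j(x)=s(Lx_j)1_{D_j}(x),\qquad\tilde f=f_0+a\sum_{j=1}^d\phi_j.$$
Let $\Lambda_j$ be the loss of Lemma 6 for $g=a\phi_j$ and $z=\alpha^{-1}1_{[0,\alpha)}-1$, extended periodically. Note that $\phi_j$ has a primitive in $x_j$ that is supported in $\mathbb I$ and bounded by $1/L$.

**The oracle.** Take $h_j=1/\log L$, and $h_i=1/(L\log L)$ for $i\ne j$. Then $nV_h\to\infty$, so $\tilde{\mathbb E}\|\xi_h\|_1\to0$. Also $\|K_h*f_0-f_0\|_1\to0$, and $\|K_h*\phi_i-\phi_i\|_1\to0$ for $i\ne j$. Integration by parts gives $\|K_h*\phi_j\|_1\le C/(Lh_j)\to0$. Therefore
$$\inf_h\tilde{\mathbb E}\Lambda_j(\hat f_h)\le\Lambda_j(\tilde f-a\phi_j)+o(1)=a/d+o(1).\tag{14}$$

**An arbitrary bandwidth.** For any sample and any $h$, put
$$\psi=(\hat f_h-f_0)/a,\qquad y_i=d\int_{D_i}|\psi-\phi_i|.$$
We claim that some $l$ satisfies $y_l\ge1-o(1)$, uniformly in $h$ and in the sample.

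Suppose first that $h_l\ge L^{-1+1/(4d)}$ for some $l$, or that $h=\infty$. Integration by parts gives $|\int\hat f_h\phi_l|\le C/(Lh_l)=o(1)$. Also $\int f_0\phi_l\to0$. Hence $y_l\ge d\int(\phi_l-\psi)\phi_l=1-o(1)$.

Otherwise $nV_h\le L^{-1/4}$, so $\hat f_h$ vanishes off a set of measure $o(1)$. At points of $D_l$ where it vanishes, $|\psi-\phi_l|\ge f_0/a-1\ge1$. This proves the claim.

On $D_j$, the inner integral defining $\Lambda_j(\hat f_h)/a$ equals
$$(1-\alpha)|\psi|+|\alpha\psi-\phi_j|\ge1+(1-2\alpha)|\psi|\ge(1-2\alpha)(2-|\psi-\phi_j|).$$
Consequently
$$\frac da\Lambda_j(\hat f_h)\ge(1-2\alpha)\ell_j,\qquad\text{where }\ell_j=2-y_j+\sum_{i\ne j}y_i.$$
For $d\ge2$,
$$\frac1d\sum_j\ell_j=2+\Big(1-\frac2d\Big)\sum_iy_i\ge3-\frac2d-o(1).$$
For $d\ge3$,
$$\frac1{d-1}\sum_{j\ne l}\ell_j=2+y_l+\Big(1-\frac2{d-1}\Big)\sum_{i\ne l}y_i\ge3-o(1).$$
By Jensen's inequality, the last bound implies
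$$\frac1d\sum_j\Big(\frac da\Lambda_j(\hat f_h)\Big)^q\ge\Big(1-\frac1d\Big)\big(3(1-2\alpha)-o(1)\big)^q.$$

Evaluate these bounds at $h=\hat h_n$, take expectations, and choose $j$ with the largest term. Since $\alpha$ and $a/\alpha$ are arbitrarily small, (14) and Lemma 6 give (∗). We obtain $\rho=3-2/d$ when $q=1$, and $\rho=3(1-1/d)^{1/q}$ when $d\ge3$. ∎
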